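\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,enumerate,url}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diophantine sets via partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt and Poonen compared five notions of diophantine set over a commutative ring $R$.
Their key step, which rests on Tannaka duality, covers a finitely presented $R$-scheme
by a finitely presented affine scheme to which all points over all $R$-algebras lift.
We write down equations for such a cover and verify them by clearing denominators.
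This makes the whole comparison elementary.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Over $\Z$, the diophantine sets are the projections of zero sets of polynomials;
see \cite{Mat93} for their role in Hilbert's tenth problem.
Over other rings, one has to decide whether to allow several equations, disjunctions,
inequations, or schemes that are not affine.
Bhatt and Poonen \cite{BP25} determined when these choices matter.
We give an elementary proof of their result, Theorem~\ref{T:main} below.

Fix a ring $R$.
Rings are commutative, and polynomials, affine spaces, and morphisms are over $R$ unless we say otherwise.
Consider the sets
\[
  A=\{a\in R^n : \psi(a,x) \text{ holds for some } x\in R^m\},
\]
where $\psi$ is a formula in $n+m$ variables.
In the terminology of \cite{BP25}, a subset $A\subset R^n$ is
\begin{itemize}
\item \defi{one-polynomial-diophantine} if it has this form with $\psi$ a polynomial equation;
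\item \defi{many-polynomial-diophantine} if it has this form with $\psi$ a finite system of polynomial equations;
\item \defi{positive-existential} if it has this form with $\psi$ built from polynomial equations using $\land$ and $\lor$;
\item \defi{existential} if it has this form with $\psi$ built from polynomial equations using $\land$, $\lor$, and $\lnot$;
\item \defi{morphism-diophantine} if it is the image of $Y(R)$ under a finitely presented morphism of schemes $Y\to\Aff^n$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~1.4]{BP25}}]\label{T:main}
The following hold for every ring $R$, where ``set'' means a subset of $R^n$ for an arbitrary $n$.
\begin{enumerate}[\upshape (a)]
\item One-polynomial-diophantine sets are many-polynomial-diophantine.
\item The two classes in \textup{(a)} coincide if and only if some $g\in R[x,y]$ has $(0,0)$ as its unique zero in $R^2$.
\item Many-polynomial-diophantine sets are positive-existential.
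\item The two classes in \textup{(c)} coincide if and only if $(R\times\{0\})\cup(\{0\}\times R)$ is many-polynomial-diophantine.
\item Positive-existential sets are existential.
\item The two classes in \textup{(e)} coincide if and only if $R-\{0\}$ is positive-existential.
\item The many-polynomial-diophantine sets are exactly the morphism-diophantine sets.
\end{enumerate}
\end{theorem}

Parts (a)--(f) are standard manipulations of formulas.
The difficulty lies in (g), where $Y$ must be replaced by an affine scheme without losing any $R$-points.
When $Y$ has an ample family of line bundles, the trick of Jouanolou \cite{Jou73} and
Thomason \cite[Proposition~4.4]{Wei89} does this, as Moret-Bailly observed \cite[Remark~2.3]{BP25}.
(The extension of that trick in \cite{GK26} has a different aim, that of preserving cohomology.)
For general $Y$, the only earlier proof that we know is the one in \cite{BP25}.
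It applies a limit argument to Bhatt's product theorem
$Y(\prod S_\lambda)=\prod Y(S_\lambda)$ \cite[Theorem~1.3]{Bha16}.
That theorem is in turn deduced from Tannaka duality, either for quasi-coherent sheaves \cite{BC14}
or for perfect complexes, and Bhatt notes that he has no constructive proof of it,
even for schemes \cite[\S1.4]{Bha16}.

We define the affine scheme directly by equations, using only localization of rings and gluing of morphisms.
Sections \ref{S:lifting} and~\ref{S:translating} contain the entire proof of Theorem~\ref{T:main}.
The last two sections are complements.
Section~\ref{S:spaces} extends the construction to algebraic spaces,
and Section~\ref{S:products} obtains Bhatt's product theorem as a consequence.

\section{Lifting points to an affine scheme}\label{S:lifting}

\begin{theorem}[{\cite[Theorems 2.1 and~2.4]{BP25}}]\label{T:lifting}
Every finitely presented $R$-scheme $Y$ receives a finitely presented morphism $\pi\colon X\to Y$
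from an affine scheme such that $\pi(X(S))=Y(S)$ for all $R$-algebras $S$.
\end{theorem}

\begin{remark}
A point of $Y(S)$ can be described by one tuple of fractions for each affine chart of $Y$,
subject to compatibilities in localizations of $S$.
The obstacle to writing these as equations over $S$ is that they involve exponents depending on the point.
We absorb the exponents into the unknowns:
each chart gets one unknown denominator and, separately, one unknown term of a partition of unity.
\end{remark}

We begin by expressing membership in a subscheme after localization.

\begin{lemma}\label{L:equations}
Let $W\subset\Aff^N$ be a locally closed subscheme that is finitely presented over $R$.
There is a finite system $E_W(e,x,c)$ of polynomial equations,
in a variable $e$, an $N$-tuple $x$, and an auxiliary tuple $c$,
such that for every $R$-algebra $S$ and every $a\in S^N$:
\begin{enumerate}[\upshape (i)]
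\item If $e\in S$ and $E_W(e,a,c)$ has a solution $c$ over $S$, then $a\in W(S[1/e])$.
\item If $s\in S$ and $a\in W(S[1/s])$, then there is $k\ge1$ such that
$E_W(e,a,c)$ has a solution $c$ over $S$ for every $e\in s^kS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being quasi-compact, $W$ is closed in $\bigcup_{g\in G}D(g)$ for some finite set $G$ of polynomials.
By finite presentation, each $W\cap D(g)$ is cut out in $D(g)$ by finitely many polynomials.
After multiplication by a power of $g$, these vanish on all of $W$, again by quasi-compactness.
Let $F$ be the set of all the polynomials so obtained.
Then $W=V(F)-V(G)$ as schemes:
a point of $\Aff^N$ over an $R$-algebra lies in $W$ if and only if
the values of the $f\in F$ are zero and the values of the $g\in G$ generate the unit ideal.
Let $E_W$ be the system
\[
  e\,f(x)=0\quad (f\in F),\qquad\qquad e=\sum_{g\in G}c_g\,g(x).
\]
Inverting $e$ gives (i).
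In (ii), some power $s^k$ kills every $f(a)$ and lies in the ideal generated by the $g(a)$,
and then so does every multiple of $s^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lifting}]
Cover $Y$ by affine opens $U_1,\ldots,U_r$, and embed each as a closed subscheme of $\Aff^m$.
Let $C_i\subset\Aff^{m+1}$ be the locally closed subscheme of tuples $(q,b_1,\ldots,b_m)$
with $q$ invertible and $b/q\in U_i$.
Define $p_i\colon C_i\to Y$ by $(q,b)\mapsto b/q$, and put
\[
  W_{ij}=C_i\times_Y C_j\;\simeq\;\Gm^2\times(U_i\cap U_j).
\]
This is locally closed in $\Aff^{2m+2}$ because the diagonal of a scheme is an immersion.
It is finitely presented because $Y$ is; in particular, $U_i\cap U_j$ is quasi-compact.
Let $X$ be the affine scheme defined by
\begin{equation}\label{E:X}
  e_1+\cdots+e_r=1,\qquad\qquad
  E_{W_{ij}}\bigl(e_ie_j,\,(x_i,x_j),\,c_{ij}\bigr)\quad(1\le i,j\le r)
\end{equation}
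in variables $e_i$, $(m+1)$-tuples $x_i$, and auxiliary tuples $c_{ij}$.

\emph{The morphism $\pi$.}
The opens $D(e_i)$ cover $X$.
By Lemma~\ref{L:equations}(i), the restriction of $(x_i,x_j)$ to $D(e_i)\cap D(e_j)$ factors through $W_{ij}$.
The case $i=j$ shows that $p_i\circ x_i\colon D(e_i)\to Y$ is defined,
and the other cases show that these morphisms agree on overlaps.
They glue to $\pi\colon X\to Y$, which is finitely presented since $X$ and $Y$ are finitely presented over $R$.

\emph{Lifting a point $y\colon\Spec S\to Y$.}
Write the complement of $y^{-1}(U_i)$ as $V(I_i)$.
Then $\sum I_i=S$, so there are $s_i\in I_i$ with sum $1$.
On $D(s_i)$, the morphism $y$ is a point of $U_i(S[1/s_i])$, say $b_i/s_i^l$ with $b_i\in S^m$.
Put $a_i=(s_i^l,b_i)\in S^{m+1}$.
Over $S[1/s_i]$ we have $a_i\in C_i$ and $p_i(a_i)=y$, so
\[
  (a_i,a_j)\in W_{ij}\bigl(S[1/(s_is_j)]\bigr).
\]
Take $k$ large enough for Lemma~\ref{L:equations}(ii) to apply to all these pairs.
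The $s_i^k$ generate the unit ideal, so there are $\varepsilon_i\in s_i^kS$ with sum $1$.
Since $\varepsilon_i\varepsilon_j\in(s_is_j)^kS$,
the values $e_i=\varepsilon_i$ and $x_i=a_i$ extend to a solution $\xi\in X(S)$ of \eqref{E:X}.
On $D(\varepsilon_i)\subset D(s_i)$ we have $\pi(\xi)=p_i(a_i)=y$.
These opens cover $\Spec S$, so $\pi(\xi)=y$.
\end{proof}

\begin{remark}
Setting $e=1$ in $E_W$ gives the familiar form of Jouanolou's trick for a quasi-affine scheme.
The use of a partition of unity as a set of coordinates has a topological model,
the space that Segal attaches to an open cover \cite[\S4]{Seg68}.
\end{remark}

\section{Translating between the definitions}\label{S:translating}

For (a)--(f) we give the usual arguments, essentially as in \cite[\S3]{BP25}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Parts (a), (c), and (e) hold by definition.

(b)
If the classes coincide, then $\{(0,0)\}$ is defined by a formula $(\exists x)\,f(t_1,t_2,x)=0$.
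Choose $u$ with $f(0,0,u)=0$ and take $g=f(t_1,t_2,u)$.
Conversely, given $g$, we can replace two equations $f_1=f_2=0$ by the single equation $g(f_1,f_2)=0$,
and repeat until one equation remains.
The empty system is equivalent to $0=0$.

(d)
The set $D=(R\times\{0\})\cup(\{0\}\times R)$ is positive-existential, so the condition is necessary.
Conversely, suppose that $D$ is many-polynomial-diophantine.
The many-polynomial-diophantine sets are always closed under finite intersections and projections,
so it is enough to treat a union of two of them.
The union of the sets defined by $(\exists x)\bigwedge_i f_i(t,x)=0$ and $(\exists x')\bigwedge_j g_j(t,x')=0$
is defined by
\[
  (\exists x)(\exists x')\ \bigwedge_{i,j}\ \bigl(f_i(t,x),\,g_j(t,x')\bigr)\in D.
\]
Now insert the definition of $D$, with new quantified variables for each pair $(i,j)$.

(f)
The set $R-\{0\}$ is existential, so the condition is necessary.
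Conversely, suppose that a positive-existential formula $\nu$ defines it.
In any existential formula, move the negations inward to the equations,
replace each $f\ne0$ by $\nu(f)$ with new quantified variables,
and move the quantifiers to the front.

(g)
A finite system $\psi(t,x)$ defines a closed subscheme of $\Aff^{n+m}$ whose projection to $\Aff^n$
is finitely presented.
This gives one inclusion.
For the other, let $A$ be the image of $Y(R)$ under a finitely presented morphism $Y\to\Aff^n$.
Take $X\to Y$ as in Theorem~\ref{T:lifting}, and write $X=\Spec R[x]/(f_1,\ldots,f_r)$.
The composite $X\to\Aff^n$ is given by polynomials $h_1,\ldots,h_n$, and it maps $X(R)$ onto $A$.
So $A$ is defined by
\[
  (\exists x)\quad \bigwedge_i f_i(x)=0\ \land\ \bigwedge_j h_j(x)=t_j. \qedhere
\]
\end{proof}

\section{Allowing algebraic spaces}\label{S:spaces}

Bhatt and Poonen remark that their argument also gives the following extension,
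which Theorem~\ref{T:main} does not require.

\begin{theorem}[{\cite[Remark~2.6]{BP25}}]\label{T:spaces}
Theorem~\ref{T:lifting} holds when $Y$ is a finitely presented algebraic space over $R$.
\end{theorem}

Our construction adapts once Zariski covers are replaced by flat covers of bounded degree.
We use that algebraic spaces are fppf sheaves, along with two standard results
about a quasi-compact quasi-separated algebraic space $Y$.
\begin{itemize}
\item \emph{D\'evissage} (\cite[5.7.6]{RG71}, \cite[Tag~08GL]{Stacks}).
There are quasi-compact opens $\emptyset=Y_0\subset\cdots\subset Y_r=Y$
and \'etale morphisms $U_i\to Y_i$, with $U_i$ affine,
that are isomorphisms over the reduced closed subspaces $Y_i-Y_{i-1}$.
\item \emph{Zariski's main theorem} (\cite[Tag~082K]{Stacks}).
A separated quasi-finite morphism to $Y$ factors as an open immersion followed by a finite morphism.
\end{itemize}
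Fix such $Y_i$ and $U_i$.
D\'evissage is also the source of the uniform bounds in \cite{Bha16},
and the polynomials in the next proof are of the kind used by Gabber for henselian pairs \cite{Gab92}.

\begin{lemma}\label{L:bounded}
There are integers $d_1,\ldots,d_r\ge1$ with the following property.
For every $R$-algebra $S$ and every $y\in Y(S)$,
there are monic $f_i\in S[z]$ of degree $d_i$ and elements $s_i$ of $S_i=S[z]/(f_i)$
such that $y$ lifts to $U_i(S_i[1/s_i])$ for each $i$,
and the images of the $\Spec S_i[1/s_i]$ cover $\Spec S$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
Embed $U_r$ as an open subspace of a space finite over $Y$.
Let $n$ bound the degrees of the fibers of this finite morphism.
Pulling back by $y$ gives a finite $S$-algebra $B$, locally generated as a module by $n$ elements,
and an open $T=U_r\times_Y\Spec S$ of $\Spec B$ that is \'etale over $S$.
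Let $I\subset S$ be the ideal of the pullback of $Y-Y_{r-1}$.
Modulo $I$, the scheme $T$ is a section of $\Spec B/IB\to\Spec S/I$, so it is closed as well as open.
Lift the corresponding idempotent to $t\in B$.
Then
\[
  t^2-t\in IB,\qquad tB\subset St+IB,\qquad B/(I,t-1)B=S/I.
\]

Locally on $\Spec S$, choose module generators $t,b_1,\ldots,b_n$ of $B$.
Multiplication by $t$ is then described by a matrix that modulo $I$
has top left entry $1$ and vanishes outside the first column.
By Cayley--Hamilton, $t^n(t-1)\in I+It+\cdots+It^n$.
Membership in a submodule can be checked locally, so this relation holds over $S$.
Thus $t$ is a root of a monic $f_r\in S[z]$ of degree $d_r=n+1$ with $f_r\equiv z^n(z-1)\pmod I$.

Let $J=(I,z-1)\subset S_r$.
The finite morphism $\Spec B\to\Spec S_r$ given by $z\mapsto t$ is an isomorphism over $V(J)$.
Over a small enough neighborhood of $V(J)$,
it is a closed immersion (by Nakayama's lemma),
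its source lies in $T$ (since finite morphisms are closed),
and its target is \'etale over $S$ (since $f_r'(z)\in1+J$).
A closed immersion between \'etale $S$-schemes is an open immersion.
Hence there is $s_r\in1+J$ such that $\Spec S_r[1/s_r]$ is $S$-isomorphic to an open subscheme of $T$.
This gives the lift to $U_r$.

The image of $\Spec S_r[1/s_r]$ is an open neighborhood of $V(I)$,
so it contains $D(1-h)$ for some $h\in I$.
It remains to cover $D(h)$, which $y$ maps into $Y_{r-1}$.
The inductive hypothesis provides $f_i$ and $s_i$ over $S[1/h]$ for $i<r$.
After rescaling $z$ by a power of $h$, we may lift each $f_i$ to a monic polynomial over $S$.
Write $s_i=s_i'/h^l$ with $s_i'\in S[z]/(f_i)$, and replace $s_i$ by $hs_i'$.
The rings $S_i[1/s_i]$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spaces}]
First, Lemma~\ref{L:equations} extends to any finitely presented monomorphism $W\to\Aff^N$.
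Indeed, Zariski's main theorem gives an immersion $v\colon W\to\Aff^l$ for some $l$,
and $(x,q)\mapsto(x,q,q\,v(x))$ identifies $W\times\Gm$ with a locally closed subscheme $W'\subset\Aff^{N+l+1}$.
By clearing denominators, $a\in S^N$ lies in $W(S[1/s])$
if and only if $(a,w)\in W'(S[1/s])$ for some $w\in S^{l+1}$.
So we may take $E_W=E_{W'}$, counting $w$ among the auxiliary variables.

Define $p_i\colon C_i\to Y$ and $W_{ij}=C_i\times_YC_j$ from the $U_i$ as in Section~\ref{S:lifting}.
Each $W_{ij}\to\Aff^{2m+2}$ is a finitely presented monomorphism.
Let an $S$-point of $X$ consist of
monic $f_i\in S[z]$ of degree $d_i$,
elements $e_i\in S_i=S[z]/(f_i)$,
tuples $x_i\in S_i^{m+1}$,
tuples $c_{ij}$ over $S_i\otimes_SS_j$,
and $S$-linear maps $\tau_i\colon S_i\to S$, subject to
\[
  \sum_i\tau_i(e_i^{d_i})=1,\qquad\qquad
  E_{W_{ij}}\bigl(e_i\otimes e_j,\,(x_i\otimes1,1\otimes x_j),\,c_{ij}\bigr)\quad(1\le i,j\le r).
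\]
Expanding in monomial bases shows that $X$ is affine and finitely presented.
In an algebra of dimension $d$ over a field, an element is nilpotent exactly when its $d$th power is zero.
So the first equation is solvable for the $\tau_i$ exactly when
the $D(e_i)\subset\Spec S_i$ form an fppf cover of $\Spec S$.
The remaining equations imply that $p_i\circ x_i$ is defined on $D(e_i)$
(take $j=i$ and restrict to the diagonal),
and that these morphisms agree on $D(e_i)\times_SD(e_j)=D(e_i\otimes e_j)$.
By descent, they define $\pi\colon X\to Y$.

Given $y\in Y(S)$, take $f_i$ and $s_i$ from Lemma~\ref{L:bounded}.
Clear denominators in the lifts to obtain $x_i\in S_i^{m+1}$ with $p_i(x_i)=y$ over $S_i[1/s_i]$.
For large $k$, the choice $e_i=s_i^k$ extends to a point $\xi\in X(S)$,
by Lemma~\ref{L:equations}(ii) and the covering property.
The points $\pi(\xi)$ and $y$ agree on an fppf cover, so they are equal.
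\end{proof}

\section{Recovering the product theorem}\label{S:products}

The result on which the proof in \cite{BP25} depends now follows from our construction.
For schemes, Section~\ref{S:spaces} is not needed.

\begin{corollary}[{\cite[Theorem~1.3]{Bha16}}]
Let $Y$ be a quasi-compact quasi-separated algebraic space over $\Z$,
and let $S=\prod_\lambda S_\lambda$ be a product of rings.
Then $Y(S)\to\prod_\lambda Y(S_\lambda)$ is bijective.
\end{corollary}

\begin{proof}
The statement is clear for affine schemes, over any base ring.
By Theorems \ref{T:lifting} and~\ref{T:spaces},
surjectivity therefore holds for finitely presented spaces, over any base ring.

Suppose that $Y$ is finitely presented over $\Z$, and that $y,y'\in Y(S)$ have the same image.
Their equalizer is a finitely presented $S$-scheme with a point over each $S$-algebra $S_\lambda$.
By surjectivity over the base ring $S$, it has a section, so $y=y'$.

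In general, noetherian approximation gives an affine morphism $Y\to Y'$
with $Y'$ finitely presented over $\Z$ \cite[Theorem~1.2.2]{CLO12},
and $Y'$ can be taken to be a scheme if $Y$ is one \cite[Theorem~C.9]{TT90}.
A family in $\prod Y(S_\lambda)$ determines a unique point of $Y'(S)$.
The affine case, applied to $Y\times_{Y'}\Spec S$, shows that the family comes from a unique point of $Y(S)$.
\end{proof}

\end{document}
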